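\documentclass[12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\biboptions{numbers,sort&compress}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}

\title{Optical rogue waves and W-shaped solitons of arbitrary order in the multiple self-induced transparency system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, at every order $N$, the rational solutions obtained by Wang and Liu for the multiple self-induced transparency (SIT) system. The main tool is a two-sided estimate of the intensity by the roots of an Adler--Moser polynomial. It is uniform in all parameters and needs no scaling regime and no simplicity of roots. We find that the state transition condition from modulation instability does not in general produce solitons when $N\geq2$. Under this condition a nonstationary solution leaves exactly $\lceil N/2\rceil$ W-shaped solitons at resonance. Off resonance it leaves one soliton if $N\equiv1\pmod 3$. For all other $N$ it is a rogue wave whose intensity contrast decays exactly like $|z|^{-2/3}$. The exceptions are finitely many detuning ratios, which we characterize and prove to be irrational. We also prove the conjecture that the $N$th-order stationary W-shaped soliton has $2N-1$ humps and $2N$ valleys, and compute its energy. An $N$th-order solution can travel rigidly in the $m$-fold SIT system if and only if $m\geq2N$.
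\end{abstract}

\end{frontmatter}

\section{Introduction}

A short coherent light pulse can cross a resonant two-level medium without loss. This effect, self-induced transparency (SIT) \cite{MH}, is one way of protecting signals in doped optical fibers. To gain more control over the pulse, Kundu \cite{Kundu} proposed coupling several SIT media. In the sharp-line limit the twofold system reads
\begin{subequations}\label{sit}
\begin{align}
&E_z=p,\\
&p_t=-e+E\mathcal N+2i\omega p,\qquad \mathcal N_t=-2(Ep^*+E^*p),\\
&e_t=-2EM+2i\omega e,\qquad M_t=-Ee^*+E^*e.
\end{align}
\end{subequations}
Here $E$ is the electric field envelope, $p$ and $e$ are polarizations, and $\mathcal N$ and $M$ are population inversions. The single SIT system is the case $e=M=0$.

Rogue waves on a plane wave are modelled by the Peregrine solution \cite{Peregrine} and its higher-order analogues \cite{GLL,OY}. Their existence is commonly tied to modulation instability (MI) at zero perturbation frequency \cite{Baronio}. Wang and Liu \cite{WL} constructed an $N$th-order rational solution of system (\ref{sit}). They showed that the first-order rogue wave becomes a W-shaped soliton when the background wavenumber $b$ takes the value $b_s$ at which this instability disappears. For $N=2,3$ they plotted the solutions at $b=b_s$ and interpreted them as higher-order W-shaped solitons. They also inferred from the first three orders that the stationary soliton has $2N-1$ humps and $2N$ valleys. A similar transition was later reported for a three-level system \cite{three}.

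The closest results at arbitrary order concern rogue wave patterns of the nonlinear Schr\"odinger (NLS) equation. Yang and Yang \cite{YY21} showed that when one internal parameter is large, Peregrine waves appear at the scaled roots of Yablonskii--Vorob'ev polynomials. Further scaling regimes, governed by Adler--Moser and Umemura polynomials, have since been treated one at a time \cite{YY23,LL,YY25,YY26}. The idea that real roots of such polynomials give surviving solitons appears in \cite{partial} for the Sasa--Satsuma equation and in \cite{MTM} for the massive Thirring model. The stationary W-shaped soliton has the profile of the fundamental NLS rogue wave at maximal compression. Its height \cite{height} and its large-order limit \cite{BLM} are known, but we know of no proof of the number of its humps.

This paper has four aims.
\begin{enumerate}
\item[(1)] We estimate the $N$th-order solution from above and below, with constants depending only on $N$ (Theorem \ref{t:uniform}). In contrast with \cite{YY21,YY23,LL,YY25,YY26}, the estimates hold on the whole parameter space. They apply to the NLS equation as well.
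\item[(2)] We decide for all orders and all parameters whether the solution is a rogue wave, and we count and locate the surviving solitons (Theorems \ref{t:rogue} and \ref{t:soliton}). In particular, the second- and third-order nonstationary solitons displayed in \cite{WL} turn out to be slowly decaying rogue waves.
\item[(3)] We prove the conjecture on humps and valleys (Theorem \ref{t:humps}).
\item[(4)] We find how many SIT media are needed to carry an $N$th-order solution rigidly (Theorem \ref{t:rigid}). The case $N=1$ is the distinction between the single and multiple systems found in \cite{WL}.
\end{enumerate}

Section 2 recalls the rational solution and proves the uniform estimates. Section 3 treats the state transition, and section 4 the spectrum and energy. Section 5 concludes. Two proofs are placed in the appendices.

\section{$N$th-order rational solution}

By the $m$-fold SIT system we mean the compatibility condition of
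\begin{equation}\label{lax}
\Psi_t=\begin{pmatrix}i\zeta&E\\-E^*&-i\zeta\end{pmatrix}\Psi,\qquad
\Psi_z=\sum_{j=1}^m\frac{V_j(t,z)}{(\zeta-\omega)^j}\Psi,\qquad V_j\in su(2).
\end{equation}
System (\ref{sit}) is the case $m=2$, with
$$
V_1=\frac1{4i}\begin{pmatrix}\mathcal N&-2p\\-2p^*&-\mathcal N\end{pmatrix},\qquad
V_2=-\frac14\begin{pmatrix}M&e\\-e^*&-M\end{pmatrix}.
$$
Take the plane wave $E[0]=ce^{i\theta}$, with $\theta=at+bz$ and $c>0$, and let $\delta=a/2-\omega$ be the detuning. With $\Psi=e^{i\theta\sigma_3/2}\Phi$ and $\sigma_3=\mathrm{diag}(1,-1)$, its Lax pair is
$$
\Phi_t=U_0\Phi,\quad \Phi_z=-v(\zeta)U_0\Phi,\quad
U_0=\begin{pmatrix}i(\zeta-\frac a2)&c\\-c&-i(\zeta-\frac a2)\end{pmatrix},\quad
v(\zeta)=\sum_{j=1}^m\frac{\alpha_j}{(\zeta-\omega)^j}.
$$
The $\alpha_j$ are arbitrary real constants describing the background, and $b=2\alpha_1$. For $m=2$ and background inversion $\mathcal N=d_0$,
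\begin{equation}\label{v}
v(\zeta)=\frac{b}{2(\zeta-\omega)}+\frac{2\delta b+d_0}{4(\zeta-\omega)^2}.
\end{equation}

Put $x=ct$, $\zeta=a/2+ic\cosh k$ and $\ve=\sinh k$, and expand $cv(\zeta)=\sum_{j\ge0}v_j\ve^{2j}$. A solution of the Lax pair that is even in $\ve$ is
\begin{equation}\label{phi}
\Phi=\begin{pmatrix}\psi\\ \phi\end{pmatrix}=\frac1\ve\begin{pmatrix}\sinh(A-k/2)\\ \sinh(A+k/2)\end{pmatrix},\qquad
A=x\ve+\sum_{j\geq0}A_j\ve^{2j+1},\qquad A_j=s_j-v_jz.
\end{equation}
Here $s_1,\dots,s_{N-1}$ are complex constants and the other $s_j$ vanish. This is the eigenfunction of \cite{WL}, whose small parameter is $\sinh(k/2)$, after a triangular linear change of the $s_j$.

We use the generalized Darboux transformation (DT) \cite{GLL,WL} in two standard forms. The iterated form is
\begin{equation}\label{iter}
\begin{aligned}
&\Phi_n=\begin{pmatrix}\psi_n\\ \phi_n\end{pmatrix}=\lim_{\ve\to0}\frac{T_{n-1}\cdots T_0\Phi}{(\cosh k-1)^n},\qquad
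T_n=\cosh k+1-2\frac{\Phi_n\Phi_n^\dagger}{\Phi_n^\dagger\Phi_n},\\
&E[n+1]=E[n]-4E[0]\frac{\psi_n\phi_n^*}{|\psi_n|^2+|\phi_n|^2}.
\end{aligned}
\end{equation}
Each $E[n]$ is the electric field of a solution, and $e^{i\theta\sigma_3/2}\Phi_n$ solves its Lax pair at $k=0$.

For the determinant form let $\ve'=\sinh l$ and $\bar f(\ve')=f(\ve'^*)^*$, and set
$$
\mathcal H=\frac{\psi\bar\psi+\phi\bar\phi}{\cosh k+\cosh l}.
$$
If $[F]$ denotes the $N\times N$ matrix of the coefficients of $\ve^{2i-2}\ve'^{\,2j-2}$ in $F$, then
$$
E[N]=E[0]\frac{\det[\mathcal H-2\psi\bar\phi]}{\det[\mathcal H]},\qquad |E[N]|^2=c^2+\partial_t^2\log\det[\mathcal H].
$$
By the addition formulas, $\ve\ve'\mathcal H$ and $-\ve\ve'(\mathcal H-2\psi\bar\phi)$ are the parts odd in both variables of $F_0$ and $F_1$, where
$$
F_n=\frac{e^{A+\bar A-n(k-l)}}{\cosh\frac{k-l}2}.
$$
Let $\tau_n$ be the determinant of the coefficients of $\ve^{2i-1}\ve'^{\,2j-1}$ in $F_n$, $1\le i,j\le N$. We obtain
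\begin{equation}\label{solu}
E[N]=(-1)^Nce^{i\theta}u,\qquad u=\frac{\tau_1}{\tau_0},\qquad |u|^2=1+\partial_x^2\log\tau_0.
\end{equation}

Next we expand $\tau_n$ in minors, following the method of \cite{OY,YY21}. Write $e^A=\sum h_j\ve^j$, so that $h_j$ has degree $j$ in $x$ and $\partial_xh_j=h_{j-1}$. Let
$$
S=(\partial_x^\nu h_{2i-1})_{1\le i\le N,\ 0\le\nu\le2N-1}.
$$
For a set $I$ of $N$ columns, let $\Delta_I$ be the corresponding minor, and define its weight by $\langle I\rangle=\sum_{\nu\in I}\nu-N(N-1)/2$. The only sets of weight $0$ and $1$ are $I_0=\{0,\dots,N-1\}$ and $I_1=\{0,\dots,N-2,N\}$. We have
\begin{equation}\label{theta}
c_N\Delta_{I_0}=\Theta(x)=\prod_{j=1}^D(x-x_j),\qquad c_N\Delta_{I_1}=\Theta'(x),\qquad D=\frac{N(N+1)}2,
\end{equation}
where $c_N=\prod_{j=1}^N(2j-1)!!$ and $\Theta$ is the Adler--Moser polynomial \cite{AM,YY25}. It is a weighted homogeneous polynomial in $x+A_0,A_1,\dots,A_{N-1}$, with weights $1,3,\dots,2N-1$.

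A geometric series gives
$$
F_n=e^{A+\bar A}\sum_{\nu\ge0}4^{-\nu}g_{\nu,n}(\ve)g_{\nu,-n}(\ve'),\qquad
g_{\nu,n}=\frac{e^{-nk}(2\tanh\frac k2)^\nu}{\cosh\frac k2}=\ve^\nu\bigl(1-n\ve+O(\ve^2)\bigr).
$$
Let $L_n$ be the $2N\times2N$ matrix whose column $\nu$ lists the Taylor coefficients of $g_{\nu,n}$. It is real and lower triangular, with diagonal entries $1$ and subdiagonal entries $-n$. By the Cauchy--Binet formula,
\begin{equation}\label{cb}
2^{N(N-1)}\tau_n=\sum_I4^{-\langle I\rangle}\Delta_I(SL_n)\,\Delta_I(SL_{-n})^*=:B_n(\Delta).
\end{equation}
Each minor $\Delta_I(SL_n)$ equals $\Delta_I$ plus a fixed combination of minors of $S$ of larger weight. The coefficient of $\Delta_{I_1}$ in $\Delta_{I_0}(SL_n)$ is $-n$. Thus $B_n$ is a sesquilinear form in the vector $\Delta=(\Delta_I)$, with coefficients depending only on $N$ and $n$, and $B_0$ is positive definite. Since $S$ has rank $N$, we have $\tau_0>0$.

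Let $X_\xi$ be the vector with entries $\xi$ at $I_0$, $1$ at $I_1$ and $0$ elsewhere. Then $B_n(X_\xi)=(\xi-n)(\xi^*+n)+\frac14$, so
\begin{equation}\label{per}
\frac{B_1(X_\xi)}{B_0(X_\xi)}=P(\xi):=1-\frac{4-8i\im\xi}{1+4|\xi|^2}.
\end{equation}
This is the Peregrine solution. For $N=1$ we have $u=P(x-x_1)$ exactly.

The following lemma controls all the minors by $\Theta$ alone. It is a quantitative form of the finiteness of the Wronski map \cite{EH}.

\begin{lemma}\label{l:wr}
There is a constant $C$, depending only on $N$, such that for all $x$, $I$ and $\rho>0$,
$$
\rho^{\langle I\rangle}|\Delta_I(x)|\le C\max_{y\in\mathbb C,\ |y|\le\rho}|\Theta(x+y)|.
$$
\end{lemma}

\begin{proof}
We prove this for any $N$ independent polynomials $f_i$ of degree at most $2N-1$, with their Wronskian in place of $\Theta$. Replacing $f_i$ by $y\mapsto f_i(x+\rho y)$ reduces the claim to $x=0$, $\rho=1$. A change of basis multiplies both sides by the same factor, so we may take the coefficient vectors of the $f_i$ orthonormal. Such frames form a compact set, on which both sides are continuous. The maximum on the right never vanishes, because independent polynomials have a nonzero Wronskian.
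\end{proof}

Define the intensity contrast and the distance of the roots from the real axis by
$$
J=\sup_{x\in\mathbb R}\bigl||u|^2-1\bigr|,\qquad \eta=\min_j|\im x_j|.
$$
We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theorem}\label{t:uniform}
The following hold for all complex $A_0,\dots,A_{N-1}$ and all real $x$, with constants depending only on $N$.
\begin{enumerate}
\item[(i)] $\tau_0\asymp\prod_{j=1}^D(1+|x-x_j|)^2$.
\item[(ii)] $J\asymp(1+\eta)^{-2}$.
\item[(iii)] If $N\ge2$ and the roots are numbered by increasing distance from $x$, then
$$
|u-P(x-x_1)|\le\frac{C}{1+|x-x_2|}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Eq. (\ref{cb}), $\tau_0\asymp\|\Delta\|^2$. Lemma \ref{l:wr} with $\rho=1$ gives the upper bound. Conversely, each derivative of $\Theta$ at $x$ is a fixed linear combination of the $\Delta_I(x)$. Taylor's and Jensen's formulas then give
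$$
C\|\Delta\|\ge\max_{|y|=1}|\Theta(x+y)|\ge\prod_j\max(1,|x-x_j|).
$$

(ii) If $x'$ is real and $|x'-x|\le1+\eta$, then $1+|x'-x_j|\le2(1+|x-x_j|)$ for all $j$. So $\tau_0(x')\le C\tau_0(x)$ by (i). Also by (i), $\tau_0$ has degree $2D$. Equivalence of norms on polynomials of this degree yields $|\partial_x^r\tau_0|\le C(1+\eta)^{-r}\tau_0$ for $r=1,2$. The upper bound now follows from Eq. (\ref{solu}).

For the lower bound, take a root with $|\im x_1|=\eta$, and put $x_0=\re x_1$ and $f=\log\tau_0$. For $\xi\in\mathbb C$ and $L\ge1$,
$$
\frac1{2L}\int_{-L}^L\log|\xi+y|\,dy\ge\log\max(|\xi|,L)-2.
$$
Indeed, the mean is at least its value $\log L-1$ at $\xi=0$, and $|\xi+y|\ge|\xi|/2$ when $|\xi|\ge2L$. Apply this to each $\xi=x_0-x_j$. Bound the maximum below by $L$ for $j=1$, and by $(1+|\xi|)/2$ for the other $j$. With (i) and $|f''|\le J$ we get
$$
2\log\frac L{1+\eta}-C_1\le\frac1{2L}\int_{-L}^L\bigl(f(x_0+y)-f(x_0)\bigr)dy\le\frac{JL^2}6,
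$$
where $C_1>0$ depends only on $N$. The choice $L=(1+\eta)e^{(C_1+1)/2}$ gives $J\ge6/L^2$.

(iii) The function $R=B_1/B_0$ is smooth and homogeneous of degree zero on nonzero vectors. Hence it is bounded, and
$$
|R(X')-R(X)|\le C\frac{\|X'-X\|}{\|X\|}.
$$
Put $\xi_j=x-x_j$ and $\rho=|\xi_2|$. By boundedness we may assume $\rho\ge1$. Let $X'=c_N\Delta/\prod_{j\ge2}\xi_j$, so that $u=R(X')$. By Eq. (\ref{theta}) and Lemma \ref{l:wr},
$$
X'_{I_0}=\xi_1,\qquad X'_{I_1}=1+\xi_1\sum_{j\ge2}\xi_j^{-1},\qquad |X'_I|\le C\rho^{1-\langle I\rangle}\le\frac C\rho\quad\text{for }\langle I\rangle\ge2.
$$
Therefore $\|X'-X_{\xi_1}\|\le C\|X_{\xi_1}\|/\rho$, and Eq. (\ref{per}) completes the proof.
\end{proof}

The function $v$ plays no part in Theorem \ref{t:uniform}. The theorem therefore also covers the rational solutions of the NLS and Hirota equations, for which $v$ is a polynomial.

\section{MI, rogue wave and W-shaped soliton}

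From now on $m=2$, except in Theorem \ref{t:rigid}. Constants may depend on $N$, the background and the $s_j$, but not on $t$ or $z$.

\subsection{Modulation instability}

For a perturbation $e^{i\kappa(t-\Omega z)}$ of the plane wave with $|\kappa|<2c$, Wang and Liu \cite{WL} found
$$
|\im\Omega|=\frac{\sqrt{4c^2-\kappa^2}}{(\kappa^2-4\delta^2-4c^2)^2}\bigl|(\kappa^2-12\delta^2-4c^2)b-4\delta d_0\bigr|.
$$
Their transition condition is that this vanish at $\kappa=0$, that is,
\begin{equation}\label{bs}
b=b_s=-\frac{\delta d_0}{3\delta^2+c^2}.
\end{equation}
At $b=b_s$ the last factor equals $|b_s|\kappa^2$. So a weaker instability remains unless $\delta d_0=0$.

The same condition appears in the phase of the solution. By Eq. (\ref{v}),
$$
\im v_0=-\frac{c^2(3\delta^2+c^2)(b-b_s)}{2(\delta^2+c^2)^2}.
$$
At $b=b_s$, Eq. (\ref{v}) becomes
\begin{equation}\label{vs}
v=-K+K\frac{(\zeta-a/2)^2+c^2}{(\zeta-\omega)^2},\qquad K=\frac{d_0}{4(3\delta^2+c^2)}.
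\end{equation}
Since $(\zeta-a/2)^2+c^2=-c^2\ve^2$, this gives
\begin{equation}\label{sigma}
A_0=cKz,\qquad A_1=s_1+\frac{\sigma^3}3,\qquad\text{where}\quad\sigma^3=\frac{3c^3Kz}{(\delta+ic)^2}.
\end{equation}
If $d_0=0$, then $v\equiv0$ and the solution is stationary. If $d_0\ne0$, then $A_0$ is real, but $A_1$ grows with $z$, in a nonreal direction when $\delta\ne0$. The first-order solution does not involve $A_1$, whereas every higher-order solution does.

\subsection{Rogue wave}

We call $E[N]$ a rogue wave if $J\to0$ as $|z|\to\infty$. By Theorem \ref{t:uniform} this is equivalent to $\eta\to\infty$, and to $u\to1$ uniformly in $t$.

Let $Y_N(y)$ be $\Theta(y)$ with $A_1=1/3$ and all other $A_j=0$. These are the Yablonskii--Vorob'ev polynomials up to a real rescaling \cite{KO}:
$$
Y_1=y,\quad Y_2=y^3-1,\quad Y_3=y^6-5y^3-5,\quad Y_4=y(y^9-15y^6-175).
$$
We use three known facts.
\begin{itemize}
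\item The roots of $Y_N$ are simple \cite{FOU}.
\item $Y_N$ is $y$ times a polynomial in $y^3$ if $N\equiv1\pmod3$, and a polynomial in $y^3$ otherwise \cite{Taneda}. So $0$ is a root exactly when $N\equiv1\pmod3$.
\item $Y_N$ has exactly $\lceil N/2\rceil$ real roots \cite{Roff}.
\end{itemize}
The behaviour at $b=b_s$ is governed by the set
\begin{equation}\label{Lam}
\Lambda=\Bigl\{w=r^3:\ Y_N(r)=0,\ \frac{w}{(\delta+ic)^2}\in\mathbb R\Bigr\}.
\end{equation}
Call a nonzero ratio $\delta/c$ \emph{exceptional} for the order $N$ if $\Lambda$ has a nonzero element. The next lemma is proved in appendix A.

\begin{lemma}\label{l:count}
If $\delta=0$, then $|\Lambda|=\lceil N/2\rceil$. If $\delta/c$ is nonzero and not exceptional, then $\Lambda=\{0\}$ for $N\equiv1\pmod3$ and $\Lambda=\emptyset$ otherwise. The set of exceptional ratios is empty for $N\le3$, and finite and nonempty for each $N\ge4$. All its elements are irrational algebraic numbers.
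\end{lemma}

\begin{theorem}\label{t:rogue}
Let $N\geq1$ and $s_1,\dots,s_{N-1}$ be arbitrary. Then $E[N]$ is a rogue wave in exactly two cases:
\begin{enumerate}
\item[(i)] $b\ne b_s$, in which case $J\asymp|z|^{-2}$ as $|z|\to\infty$;
\item[(ii)] $b=b_s$, $d_0\ne0$ and $\Lambda=\emptyset$, in which case $J\asymp|z|^{-2/3}$ as $|z|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $A_j$ is $O(|z|)$, so weighted homogeneity gives $x_j=-A_0+O(|z|^{1/3})$. If $b\ne b_s$, then $\im v_0\ne0$ and $\eta\asymp|z|$. If $b=b_s$ and $d_0=0$, then $\eta$ is constant.

Now let $b=b_s$ and $d_0\ne0$. The polynomial $\sigma^{-D}\Theta(\sigma y-A_0)$ is the Adler--Moser polynomial in $y$ with parameters $A_j/\sigma^{2j+1}$, $j\ge1$. By Eq. (\ref{sigma}), its coefficients differ from those of $Y_N$ by $O(|\sigma|^{-2})$. The roots $r_j$ of $Y_N$ are simple, so
\begin{equation}\label{roots}
x_j=-cKz+\sigma r_j+O(|\sigma|^{-1}).
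\end{equation}
The roots with $\sigma r_j$ real correspond one-to-one to the elements $r_j^3$ of $\Lambda$, because a real number has exactly one real cube root. For the other roots $|\im x_j|\asymp|\sigma|$, since $\arg\sigma$ takes only finitely many values. Thus $\eta$ is bounded if $\Lambda\ne\emptyset$, and $\eta\asymp|z|^{1/3}$ if $\Lambda=\emptyset$. In each case the claim follows from Theorem \ref{t:uniform}(ii).
\end{proof}

The nonstationary examples of \cite{WL} have $a=c=d_0=1$, $\omega=0$ and $b=b_s=-2/7$, so $\delta/c=1/2$. This ratio is rational, hence not exceptional at any order. The solutions of orders $2,3,5,6,8,9,\dots$ are therefore all rogue waves.

For $N=2$ this can be checked against appendix B of \cite{WL}. Put $Z=z/7$ and $y=t+Z$, with weights $3$ and $1$. The part of highest weight in the denominator printed there is
$$
10^6\Bigl(y^6+\frac{72}{25}Zy^3+\frac{144}{25}Z^2\Bigr)=10^6\Bigl|y^3+\frac{12}{25}(3+4i)Z\Bigr|^2=10^6|y^3-\sigma^3|^2.
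$$
It has no real zero when $Z\ne0$.

\subsection{W-shaped soliton}

We now identify what survives when $\Lambda$ is not empty. Near each root this is the Peregrine approximation of \cite{YY21}. Theorem \ref{t:uniform} gives control on the whole line.

\begin{theorem}\label{t:soliton}
Let $b=b_s$ and $d_0\ne0$, and let the $s_j$ be arbitrary. As $z\to\pm\infty$,
\begin{equation}\label{res}
u=1-\sum_{w\in\Lambda}\frac4{1+4c^2(t-t_w)^2}+\mathcal R,\qquad
t_w=-Kz+\Bigl(\frac{3Kwz}{(\delta+ic)^2}\Bigr)^{1/3},
\end{equation}
where the cube root is real. Both $\sup_t|\mathcal R|$ and $\int|\mathcal R|^2dt$ are $O(|z|^{-1/3})$.
\end{theorem}

\begin{proof}
For $N=1$ we have $\mathcal R=0$. For $N\ge2$ put
$$
\Xi(x)=\sum_j\frac1{|\sigma|+|x-\re x_j|}.
$$
Both $\sup\Xi$ and $\int\Xi^2dx$ are $O(|\sigma|^{-1})$, so it suffices to show $\mathcal R=O(\Xi)$.

By Eq. (\ref{roots}), the roots are separated by distances of order $|\sigma|$. Hence $|x-x_j|^{-1}=O(\Xi)$ for every root except the one nearest to $x$. Since $|P(\xi)-1|\le C/(1+|\xi|)$, Theorem \ref{t:uniform}(iii) gives
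$$
u=1+\sum_j\bigl(P(x-x_j)-1\bigr)+O(\Xi).
$$
If $\sigma r_j$ is not real, then $|\im x_j|\asymp|\sigma|$ and the $j$th term is $O(\Xi)$. If $\sigma r_j$ is real, then $x_j=ct_w+O(|\sigma|^{-1})$ with $w=r_j^3$. The gradient of $P$ is $O((1+|\xi|)^{-2})$, so replacing $x_j$ by $ct_w$ costs $O(\Xi)$.
\end{proof}

Thus exactly $|\Lambda|$ first-order W-shaped solitons of height $3c$ come in, and the same number leave. They separate like $|z|^{1/3}$, and their asymptotic positions do not depend on the $s_j$. For a nonexceptional detuning, Lemma \ref{l:count} gives the following numbers.
\begin{center}
\begin{tabular}{l|cccccccc}
order $N$&1&2&3&4&5&6&7&8\\ \hline
$\delta=0$&1&1&2&2&3&3&4&4\\
$\delta\ne0$&1&0&0&1&0&0&1&0
\end{tabular}
\end{center}

We turn to the stationary W-shaped soliton, given by $b=d_0=0$ and $s_j=0$. Then all $A_j$ vanish and $E[N]=E[0]\,q_N(ct)$, where $q_N$ is real. The next theorem settles the conjecture of \cite{WL}. It is proved in appendix B.

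\begin{theorem}\label{t:humps}
For every $N\ge1$, the function $|q_N|$ has exactly $2N-1$ local maxima and $2N$ local minima. The minima are simple zeros of $q_N$ and lie in $|x|<N+\frac12$. The highest maximum is $q_N(0)=2N+1$. Beyond the outermost zeros, $|q_N|$ increases strictly with $|x|$ to the limit $1$.
\end{theorem}

Finally we ask when such a profile can move without changing shape.

\begin{theorem}\label{t:rigid}
Let $K\ne0$ be real. The $m$-fold SIT system has an $N$th-order solution (\ref{solu}) whose intensity depends only on $t+Kz$ if and only if $m\ge2N$. When $m\ge2N$, one such solution is $E[0]\,q_N(c(t+Kz))$.
\end{theorem}

\begin{proof}
If $m\ge2N$, choose the background with
$$
v=-K+K\frac{\bigl((\zeta-a/2)^2+c^2\bigr)^N}{(\zeta-\omega)^{2N}}.
$$
This is admissible, because it has real coefficients and vanishes at infinity. Also $v=-K+O(\ve^{2N})$. With $s_j=0$ we get $A_0=cKz$ and $A_1=\dots=A_{N-1}=0$, which gives the stated solution.

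Conversely, suppose that $|u|^2$ depends only on $X=x+cKz$. The poles of $\partial_x^2\log\tau_0$ determine the roots of $\tau_0$ and their multiplicities. The leading coefficient of $\tau_0$ depends only on $N$, because $\deg\Delta_I\le D-\langle I\rangle$. Hence $\tau_0$ depends only on $X$.

At $X=0$ the minors $\Delta_I$ are polynomials in $z$. They are bounded, since $\|\Delta\|^2\asymp\tau_0$, and therefore constant. So the space $\mathcal V$ spanned by $h_1,h_3,\dots,h_{2N-1}$, as polynomials in $X$, does not depend on $z$.

Write $c(v+K)=\sum\tilde v_j\ve^{2j}$, and suppose the first nonzero coefficient has index $j\le N-1$. At fixed $X$ we then have $\partial_zh_{2j+1}=-\tilde v_j$. This is a nonzero constant in $\mathcal V$, which is impossible because every nonzero element of $\mathcal V$ has odd degree.

Hence $v+K$ vanishes to order at least $N$ at $a/2+ic$, and by reality also at $a/2-ic$. The polynomial $(\zeta-\omega)^m(v+K)$ has degree exactly $m$, so $m\ge2N$.
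\end{proof}

\section{Spectrum analysis and energy of the rational solution}

Let $b=b_s$ and $d_0\ne0$. Theorem \ref{t:soliton} and Plancherel's theorem give the spectrum relative to the carrier:
$$
\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty(u-1)e^{i\lambda t}dt
=-\frac{\sqrt{2\pi}}c\,e^{-|\lambda|/(2c)}\sum_{w\in\Lambda}e^{i\lambda t_w}+O(|z|^{-1/6})\quad\text{in }L^2(d\lambda).
$$
The first-order spectrum of \cite{WL} is thus multiplied by an interference factor with $|\Lambda|$ terms.

As in \cite{WL}, define the pulse energy by $E_{pulse}(z)=\int|E[N]-(-1)^NE[0]|^2dt$. Each soliton in Eq. (\ref{res}) contributes $4\pi c$. The overlap of two solitons is $O(|z|^{-2/3})$. The terms containing $\mathcal R$ are $O(|z|^{-1/3})$, because the soliton profile is integrable. Hence
\begin{equation}
E_{pulse}(z)=4\pi c\,|\Lambda|+O(|z|^{-1/3}).
\end{equation}

For the stationary soliton the energy can be found exactly. Let $u_n=(-1)^nq_n$, and let $\gamma_n$ be the odd functions introduced in appendix B. Eq. (\ref{chain2}) gives $\gamma_n(+\infty)=\pi\sum_{j=0}^n(-1)^j$. By Eq. (\ref{chain}),
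$$
\int(u_{n+1}-u_n)\,dx=2(-1)^{n+1}\gamma_n(+\infty),
$$
which is $-2\pi$ for even $n$ and $0$ for odd $n$. So $\int(u_N-1)dx=-2\pi\lceil N/2\rceil$. Also $\int(u_N^2-1)dx=0$ by Eq. (\ref{solu}). Therefore
\begin{equation}
E_{pulse}=c\int(u_N-1)^2dx=4\pi c\,\lceil N/2\rceil.
\end{equation}
For $N=c=1$ this is the value $4\pi$ of \cite{WL}. For general $N$ it equals the energy of the $\lceil N/2\rceil$ solitons that survive at resonance.

\section{Conclusion and discussions}

We have classified the rational solutions (\ref{solu}) of system (\ref{sit}) at all orders. The MI condition $b=b_s$ is necessary for solitons to survive. For nonstationary solutions it is sufficient only at resonance, at orders $N\equiv1\pmod3$, or at finitely many irrational detuning ratios for each $N$. In all other cases it only slows the decay of the rogue wave from $|z|^{-2}$ to $|z|^{-2/3}$. The stationary soliton has $2N-1$ humps, $2N$ valleys and energy $4\pi c\lceil N/2\rceil$, and moving it rigidly requires $2N$ SIT media.

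These results concern exact solutions in the sharp-line limit, and we have not studied their stability. For $m\ge3$, Theorem \ref{t:uniform} still reduces the rogue wave question to the roots of $\Theta$. An explicit count of solitons there would need more information on the roots of the Yablonskii--Vorob'ev hierarchy, since $v_1$ may vanish while later coefficients do not.

\section*{Appendix A: Proof of Lemma \ref{l:count}}

If $\delta=0$, then $\Lambda$ consists of the cubes of the real roots of $Y_N$, so $|\Lambda|=\lceil N/2\rceil$. The second claim is the criterion for $Y_N(0)=0$.

Let $\delta\ne0$. Then $(\delta+ic)^2$ is not real, so a nonzero $w\in\Lambda$ is not real. For each nonreal value $w=r^3$, the condition $w\in\Lambda$ reads
$$
(\delta^2-c^2)\im w=2\delta c\re w.
$$
It has exactly two solutions $\delta/c$, and both are real, nonzero and algebraic. For $N\le3$ all values of $r^3$ are real. For $N\ge4$ there are at least $D/3>\lceil N/2\rceil$ values, so some are not real.

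It remains to exclude rational ratios. In our normalization, with $Y_0=1$, the known recurrences \cite{FOU,Roff} are
$$
Y_{n+1}Y_{n-1}=yY_n^2+Y_nY_n''-(Y_n')^2,\qquad
Y_{n+1}'Y_{n-1}-Y_{n+1}Y_{n-1}'=(2n+1)Y_n^2.
$$
The first shows inductively that the monic polynomials $Y_n$ have integer coefficients.

We claim that $Y_n$ has simple roots over an algebraically closed field of characteristic $2$. This also follows from the discriminant formula of \cite{Roberts}, but the usual induction proves it directly. It is true for $Y_1$. Suppose it holds for $Y_n$. At a root of $Y_n$, the first identity gives $Y_{n+1}Y_{n-1}=-(Y_n')^2\ne0$. So $Y_n$ and $Y_{n+1}$ have no common root. At a root of $Y_{n+1}$, the second identity then gives $Y_{n+1}'Y_{n-1}=Y_n^2\ne0$. This proves the claim.

Now suppose that $\delta/c=n_1/n_2$ with nonzero integers $n_1,n_2$, and that $0\ne w\in\Lambda$. Write $n_1+in_2=(1+i)^jg$, where the Gaussian integer $g$ is not divisible by $1+i$. Since $(1+i)^2=-(1-i)^2$, condition (\ref{Lam}) becomes
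$$
w\,(g^*)^2=\pm w^*g^2.
$$
Choose a maximal ideal $\mathfrak p$ containing $2$ in the ring of algebraic integers. It contains $1+i$, so $g\equiv g^*\equiv1$ modulo $\mathfrak p$. Hence $w\equiv w^*$ modulo $\mathfrak p$.

But $w\ne w^*$, so $(y^3-w)(y^3-w^*)$ divides $Y_N$ over the algebraic integers. The reduction of $Y_N$ modulo $\mathfrak p$ then has a repeated factor, contradicting the claim. \qed

\section*{Appendix B: Proof of Theorem \ref{t:humps}}

\noindent\emph{Step 1: a chain of angles.}
When all $A_j$ vanish, the vectors $\Phi_n$ in Eq. (\ref{iter}) are real and satisfy
$$
\psi_n'=-\psi_n+q_n\phi_n,\qquad \phi_n'=-q_n\psi_n+\phi_n,
$$
where a prime denotes $d/dx$. At $x=0$, the vector $\Phi$ is parallel to $(-1,1)^T$ for every $\ve$. Inductively, each $T_n$ multiplies it by $\cosh k-1$, and $\Phi_n(0)=\frac12(-1,1)^T$.

Write the direction of $\Phi_n$ as $(\cos\chi,\sin\chi)$, with $\chi=-\pi/4-\gamma_n/2$ and $\gamma_n(0)=0$. Then $\chi'=-q_n+\sin2\chi$ and $q_{n+1}=q_n-2\sin2\chi$. Equivalently,
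\begin{equation}\label{chain}
q_{n+1}=q_n+2\cos\gamma_n,\qquad \gamma_n'=q_n+q_{n+1},\qquad q_0=1.
\end{equation}
These relations also hold for $n=-1$ if we set $q_{-1}=-1$ and $\gamma_{-1}=0$.

By induction $q_n$ is even, $\gamma_n$ is odd, and $|q_n|\le q_n(0)=2n+1$. The inequality is strict for $x\ne0$ and $n\geq1$, since $q_1=4/(1+4x^2)-1$. By Theorem \ref{t:uniform}, $q_n\to(-1)^n$ as $|x|\to\infty$.

Put $y_n=xq_n$ and $\ell=2n+1$. We claim that for $n\ge0$,
\begin{align}
y_n'&=\ell\cos\gamma_{n-1}-2y_n\sin\gamma_{n-1},\label{chain1}\\
\gamma_n&=\gamma_{n-1}+2\arctan(2y_n/\ell).\label{chain2}
\end{align}
A related chain of angles describes a lattice soliton of infinite order in \cite{AK}.

Eq. (\ref{chain1}) is clear for $n=0$. Assume it for some $n$, and put $\beta=\arctan(2y_n/\ell)$ and $\Gamma=\gamma_{n-1}+2\beta$. Then $y_n'=\ell\cos(\gamma_{n-1}+\beta)/\cos\beta$, so
$$
\beta'=2\cos\beta\cos(\gamma_{n-1}+\beta)=\cos\Gamma+\cos\gamma_{n-1}.
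$$
Since $\gamma_{n-1}'=2q_n-2\cos\gamma_{n-1}$, we get $\Gamma'=2q_n+2\cos\Gamma$ with $\Gamma(0)=0$. The function $\gamma_n$ solves the same initial value problem, which proves Eq. (\ref{chain2}).

It follows that $y_n'=\ell\cos(\gamma_n-\beta)/\cos\beta=\ell\cos\gamma_n+2y_n\sin\gamma_n$. Differentiating $y_{n+1}=y_n+2x\cos\gamma_n$ now gives
$$
y_{n+1}'=(\ell+2)\cos\gamma_n+2y_n\sin\gamma_n-2(y_n+y_{n+1})\sin\gamma_n.
$$
This is Eq. (\ref{chain1}) for $n+1$.

\medskip\noindent\emph{Step 2: the zeros.}
At a positive zero of $q_n$, Eqs. (\ref{chain})--(\ref{chain2}) give
$$
q_{n+1}=-q_{n-1},\qquad xq_n'=-(n+\tfrac12)q_{n-1}.
$$
If $q_{n-1}$ also vanished there, the first relation would carry the zero down to $q_0=1$. So consecutive $q_n$ have no common zero, and all zeros are simple.

As in Sturm's theorem, count the sign changes in $q_0,\dots,q_N$ as $x$ increases. The count does not change at a zero of an intermediate $q_n$, whose neighbours have opposite signs. It rises by one at each zero of $q_N$, where $q_Nq_{N-1}$ passes from positive to negative. The count is $0$ at $x=0$ and $N$ for large $x$. Hence $q_N$ has exactly $N$ positive zeros. Let $\hat x$ be the largest.

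\medskip\noindent\emph{Step 3: a differential equation.}
Now let $\ell=2N+1$, $q=q_N$ and $y=xq$, and define
$$
H=\ell\sin\gamma_{N-1}+2y\cos\gamma_{N-1},\qquad G=H-2x.
$$
Eq. (\ref{chain1}) and $\gamma_{N-1}'=2q-2\cos\gamma_{N-1}$ give
\begin{equation}\label{ode}
H^2+y'^2=\ell^2+4y^2,\qquad H'=2qy',\qquad y''=-2qG.
\end{equation}
Since $H(0)=0$, the second relation integrates to $H=xq^2+\int_0^xq^2$. So $H>0$ for $x>0$. We also obtain
\begin{equation}\label{ode2}
(x^2q')'=-2xqG,\qquad G''+4q^2G=f,\qquad\text{where } f=2q'y'.
\end{equation}
Eqs. (\ref{ode}) and (\ref{ode2}) are unchanged when $q$ and $y$ change sign. So we may assume that $q>0$ on $(\hat x,\infty)$.

\medskip\noindent\emph{Step 4: the tail does not oscillate.}
By Eq. (\ref{solu}), the rational function $q$ has the expansion $1-D/x^2+O(x^{-3})$. Hence $G=-y''/(2q)=D/x^3+O(x^{-4})$, which is positive for large $x$.

Suppose that $G$ has a zero in $[\hat x,\infty)$, and let $x_0$ be the largest one. On $(x_0,\infty)$, the function $x^2q'$ decreases to $0$ and $y'$ decreases to $1$. So $q'$ and $y'$ are positive and decreasing there, and $f'\le0$. Consider
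$$
\mathcal E=G'^2+4q^2G^2-2fG.
$$
By Eq. (\ref{ode2}),
$$
\mathcal E'=8qq'G^2-2f'G>0\quad\text{on }(x_0,\infty).
$$
This contradicts $\mathcal E(x_0)\ge0$ and $\mathcal E(\infty)=0$.

Therefore $G>0$ on $[\hat x,\infty)$. Then $x^2q'$ decreases to $0$ on this interval, so $q'>0$ there. At $\hat x$, Eq. (\ref{ode}) gives $2\hat x<H\le\ell$, that is, $\hat x<N+\frac12$.

\medskip\noindent\emph{Step 5: the humps.}
Let $x\in(0,\hat x)$ be a critical point of $q$. Then $q\ne0$ and $y'=q$, so Eq. (\ref{ode}) gives
$$
H^2-4x^2=(\ell^2-4x^2)+q^2(4x^2-1).
$$
For $x\ge\frac12$ this is positive, because $2x<\ell$. For $x<\frac12$ it is at least $4x^2(\ell^2-1)>0$, because $q^2\le\ell^2$. Since $H>0$, we conclude that $G>0$. Hence $xqq''=-2q^2G<0$, and $x$ is a strict local maximum of $|q|$. By Step 1, so is the origin.

Two such maxima between consecutive zeros would enclose a critical point that is not a strict maximum. So each of the $2N-1$ intervals between the $2N$ zeros contains exactly one critical point, and it is a maximum of $|q|$. By Step 4 and evenness there are no others. \qed

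\end{document}
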